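\documentclass[12pt,reqno]{amsproc}
\usepackage{amsthm,amsfonts,amssymb}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\ep}{\varepsilon}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\MMM}{{\mathcal M}}
\newcommand{\QQQ}{{\mathcal Q}}
\newcommand{\GGG}{{\mathcal G}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\title[Exceptional canonical contractions]{Exceptional threefold
contractions with canonical singularities}
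\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For an exceptional extremal contraction of a threefold with canonical
singularities, we prove that the different on the good model has no
nonrational component with coefficient $\ge 6/7$. The bound is optimal.
Under a local condition on the non-Gorenstein points, which holds for
terminal points, we show that there is exactly one exceptional
contraction. It is not terminal.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{setup}
We work over $\CC$. Throughout, $f\colon X\to Z\ni o$ is an
\emph{extremal contraction}: $X$ is a $\QQ$-factorial klt threefold,
$f$ is projective with $f_*\OOO_X=\OOO_Z$ and $\rho(X/Z)=1$, and $-K_X$
is $f$-ample. Both $Z$ and $f^{-1}(o)$ have positive dimension. The base
is affine and is shrunk around $o$ whenever needed.

A \emph{complement} is a $\QQ$-divisor $D\ge0$ such that $(X,D)$ is lc
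and $K_X+D\sim_\QQ0$. Following Shokurov, $f$ is called
\emph{exceptional} if no complement has two divisors of discrepancy
$-1$. In that case all non-klt complements have the same divisor $S$ of
discrepancy $-1$. Extracting $S$ and making $-(K+S)$ nef gives the
\emph{good model} $(\bar Y,\bar S)$ of \cite{P}, \cite[Sect.~3]{Pr}.
The pair $(\bar S,\Diff_{\bar S})$ is a klt weak log del Pezzo surface
with coefficients of the form $1-1/m$, and all its complements are klt.
Let $\delta$ be the number of divisors over $\bar S$, exceptional or
not, whose discrepancy for this pair is at most $-6/7$.

\begin{theorem}[Prokhorov \cite{Pr}]\label{old}
If $X$ is terminal, $f$ is exceptional and $\delta=1$, then a component
of $\Diff_{\bar S}$ with coefficient $\ge6/7$ has arithmetic genus $0$.
\end{theorem}

Our main result extends this to canonical singularities and to any
$\delta$.

\begin{theorem}\label{main}
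Assume that $X$ is canonical and $f$ is exceptional. Let $C$ be a
component of $\Diff_{\bar S}$ with coefficient $\ge6/7$. Then $C$ is
rational and $\Sing C\subset\Sing\bar S$. If $\delta=1$, then
$p_a(C)=0$.
\end{theorem}

The constant cannot be lowered, and ``canonical'' cannot be replaced by
``klt''.

\begin{theorem}\label{sharp}
There are exceptional extremal contractions for which $\Diff_{\bar S}$
contains a smooth elliptic curve
\begin{enumerate}
\item[(i)] with coefficient $5/6$, where $X$ is canonical and has one
singular point;
\item[(ii)] with coefficient $6/7$, where $X$ is klt.
\end{enumerate}
\end{theorem}

Theorem~\ref{old} was a step towards the conjecture, stated in
\cite{Pr}, that $f$ is never exceptional when $X$ is terminal. The
conjecture holds whenever $|-K_X|$ has a Du Val member. Such members
were found for contractions of a divisor to a point \cite{Ka}, for
irreducible one-dimensional fibers \cite{KM92}, \cite{MP1}, and for many
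reducible ones \cite{MP2}, \cite{MP3}. These results do not cover del
Pezzo fibrations or all reducible fibers. We obtain the conjecture from
a classification in a larger class, where Du Val members need not exist.

\begin{example}\label{ico}
The binary icosahedral group $G$ has two nonisomorphic irreducible
representations $U$, $U'$ of dimension two. We call
\[
(\PP(U')\times U)/G\longrightarrow U/G
\]
the \emph{icosahedral conic bundle}. Its base is the singularity $E_8$.
Its total space is canonical and is singular along the central fiber.
\end{example}

\begin{theorem}\label{class}
Assume that $X$ is canonical and that for each non-Gorenstein point
$P\in X$
\begin{enumerate}
\item[(a)] no divisor of discrepancy $0$ has center $P$;
\item[(b)] the singular locus of the index-one cover of $(X\ni P)$ is
empty, a point, or a smooth curve.
\end{enumerate}
Then $f$ is exceptional if and only if it is analytically isomorphic
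over $Z\ni o$ to the icosahedral conic bundle. In particular, $f$ is
nonexceptional if $X$ is terminal.
\end{theorem}

By Theorem~\ref{sharp}(i), condition (a) cannot be dropped.

\subsection{}
The proof in \cite{Pr} carries the curve $C$ back to a blowup of $X$,
or of its flip, and uses a local Du Val anticanonical divisor. A
canonical point may have no such divisor. We carry $C$ in the opposite
direction, to the end of the two-ray game. The main new step is
Lemma~\ref{key}, which shows that $C$ survives with the same
coefficient. Theorem~\ref{class} rests on a Riemann--Roch expression
that does not increase under flips. We use the Minimal Model Program
(MMP) and Kawamata--Viehweg vanishing freely \cite{KM98}, \cite{BCHM}.

\section{Preliminary results}

\subsection{}\label{dist}
Let $f$ be exceptional. The divisor $S$ lies over $o$; see \cite{P},
\cite[Sect.~3]{Pr}. Put $v=\ord_S$, and let $A$ be the log discrepancy
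of $S$ on $X$. Let $D\ge0$ be such that $-(K_X+D)$ is nef and $(X,D)$ is
not klt near $f^{-1}(o)$. If $(X,D)$ is lc, then $D$ is dominated by a
complement, so $S$ is its only lc place. In general we scale $D$ by its
lc threshold and get
\begin{equation}\label{vD}
v(D)\ge A.
\end{equation}

\subsection{}\label{local}
We call a component $C$ of a boundary on a normal projective surface $S$
\emph{forbidden} if its coefficient is at least $6/7$ and $C$ is either
nonrational or singular at a smooth point of $S$. In both cases
$p_a(C)\ge1$.

Let $(Y,S)$ be a plt threefold pair and let $C$ have coefficient
$1-1/m>0$ in $\Diff_S$. By \cite[16.6]{Ut}, a general section transversal
to $C$ is
\[
(\CC^2_{\sigma,\tau},\{\sigma=0\})/\mu_m(1,m-n),\qquad 0<n<m .
\]
The form $\sigma^{n-1}d\sigma\wedge d\tau$ is invariant. Hence
$K_Y+(1-n)S$ is Cartier at the generic point of $C$.

The next lemma is a variant of the surface argument in
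\cite[Sect.~2]{Pr}.

\begin{lemma}\label{surface}
Let $(S,\Delta)$ be a projective klt surface pair with standard
coefficients and with $T=-(K_S+\Delta)$ ample. Let $C$ be a forbidden
component of $\Delta$ with coefficient $1-1/m$. Let
$\Phi\equiv\theta T$ be effective, $0<\theta\le1$, and assume that each
component of $\Phi$ has coefficient $\ge1$ in $\Delta+\Phi$. Then
$\theta=1$ and $\Phi=\frac1mC$.
\end{lemma}

\begin{proof}
The pair $(S,\Delta+\Phi)$ is not klt and $-(K_S+\Delta+\Phi)$ is nef.
By Shokurov's theorem \cite[2.3]{Sh}, \cite[Sect.~2]{P}, there is then
an lc boundary $\Theta\ge\Delta$ with $e(K_S+\Theta)\sim0$ for some
$e\le6$. So $\Theta\ge C$. The surface $S$ is rational with rational
singularities, which gives $h^0(K_S+C)=p_a(C)\ge1$. Therefore
\[
\Theta=C,\quad K_S+C\sim0,\quad p_a(C)=1,\quad
\Delta=(1-\tfrac1m)C,\quad T\equiv\tfrac1mC .
\]
Thus $C$ is smooth, or has a single node at a smooth point of $S$. By
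adjunction $S$ is smooth along $C$. Hence $S$ is a Du Val del Pezzo
surface. If $\Phi$ is supported on $C$, we are done.

Otherwise $\Phi\ge\Gamma$ for a curve $\Gamma\ne C$, and
$-K_S\equiv m\Gamma+\Xi$ with $\Xi\ge0$. From
$9\ge K_S^2\ge-mK_S\cdot\Gamma$ we get $-K_S\cdot\Gamma=1$ and
$K_S^2\ge7$. By the Hodge index theorem, $\Gamma$ is a $(-1)$-curve on
the minimal resolution. If $K_S^2\ge8$, then $S=\mathbb F_1$, and
intersecting with a fiber gives $2\ge m$, which is false. If $K_S^2=7$,
then $m=7$, $\Xi=0$ and $\Gamma^2=1/7$. But the minimal resolution has
at most two $(-2)$-curves, so $6\Gamma$ is Cartier, a contradiction.
\end{proof}

\begin{proposition}\label{ends}
Let $(Y,S)$ be a $\QQ$-factorial plt threefold pair, where $S$ is a
projective rational surface. Let $\phi\colon Y\to W$ be a contraction
with $\rho(Y/W)=1$ and $-(K_Y+S)$ ample over $W$. Then $\Diff_S$ has no
forbidden component in each of the following cases:
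\begin{enumerate}
\item[(i)] $\phi$ is birational and contracts $S$, $W$ is canonical, and
no divisor of discrepancy $0$ over $W$ has center in $\phi(S)$;
\item[(ii)] $\dim W=2$ and $\phi(S)$ is a curve;
\item[(iii)] $\dim W=1$, $S$ is the support of a fiber, and the general
fiber is Du Val.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be forbidden, with coefficient $1-1/m$.

Suppose first that $\phi(S)$ is a curve, and let $\ell$ be a general
fiber of the ruling of $S$. Since $p_a(C)\ge1$, the curve $C$ is neither
a section nor a component of a fiber. As $\Diff_S\cdot\ell<2$, we have
$C\cdot\ell=2$, and no other component of $\Diff_S$ meets $\ell$. In
case (ii), $K_Y+(1-n)S$ is then Cartier along $\ell$ and has degree
$-2/m$, which is impossible. In case (i), $W$ is smooth at the generic
point of $\phi(S)$. A general surface section gives a plt blowup of a
smooth point with two singular points of order $m$. But these orders are
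coprime \cite[Sect.~4]{Pr}.

Next let $\phi(S)=P$ be a point in case (i), and let $A'$ be the log
discrepancy of $S$ on $W$. The index-one cover of $(W\ni P)$ has no
crepant divisor centered at the closed point. So its general hyperplane
section is Du Val \cite[5.30, 5.35]{KM98} and gives a plt pair. Hence an
extension of $\ord_S$ takes a value less than $A'$ on some
semi-invariant generator of the maximal ideal. This generator defines a
Weil divisor $F$ on $W$ with $0<\ord_S F<A'$. The restriction $\Phi$ of
its proper transform to $S$ satisfies the hypotheses of
Lemma~\ref{surface} with $\theta=\ord_S(F)/A'<1$, a contradiction.

In case (iii), let the fiber be $eS$. Let $\tilde Y$ be the normalized
base change of order $e$. It is \'etale over $Y$ in codimension one. Its
central fiber $\tilde S$ is reduced, connected and Cartier, and
$(\tilde Y,\tilde S)$ is plt. So $\tilde S$ is normal and $K_{\tilde S}$
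is the pull-back of $K_S+\Diff_S$. The general fiber has $h^0(-K)\ge2$,
so $h^0(-K_{\tilde S})\ge2$. Two independent $\mu_e$-eigensections give
two different divisors $\Phi$ as in Lemma~\ref{surface}, a
contradiction.
\end{proof}

\section{The two-ray game}

\subsection{}\label{game}
Let $X$ be canonical and $f$ exceptional, and assume that $S$ is not a
divisor on $X$. Let $g\colon Y\to X$ be the $\QQ$-factorial extraction of
$S$. Then $Y$ is of Fano type over $Z$ and $\rho(Y/Z)=2$. Let $H$ be the
pull-back to $X$ of a Cartier divisor through $o$, let $c$ be its lc
threshold, and let $B$ be the proper transform of $cH$. By \ref{dist},
$(Y,S+B)$ is plt, and
\begin{equation}\label{rel}
B\equiv-AS,\qquad K_Y+S+B\equiv K_Y+(1-A)S=g^*K_X .
\end{equation}
We use the same letters for proper transforms.

Run the $(K_Y+S+B)$-MMP over $Z$. Every member of $|eK_X|$, $e>0$,
contains $f^{-1}(o)$, so its pull-back contains $S$. Hence $g^*K_X$ does
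not become semiample, and so does not become nef, on a small
modification of $Y$. We get flips
\[
Y=Y_0\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_s
\]
and contractions $\phi_i\colon Y_i\to W_i$ of extremal rays $R_i$, where
$\phi_s$ is not small. Discrepancies do not decrease in this MMP. Thus
$(Y_i,S+B)$ is plt, and by \eqref{rel}
\begin{equation}\label{can}
\text{the sub-pair $(Y_i,(1-A)S)$ is canonical.}
\end{equation}

The good model is obtained from $Y$ by the $-(K_Y+S)$-MMP. Since
$-(K_Y+S)$ is $g$-ample, that program takes the same steps until it
stops. So either $\bar Y=W_s$, or $\bar Y=Y_k$ for some $k$. The nef
cones of the $Y_i$ are consecutive chambers of the two-dimensional
movable cone, and $R_i$ is nonnegative on those of $Y_0,\dots,Y_i$.
Hence, if $\bar Y=Y_k$,
\begin{equation}\label{neg}
(K_{Y_i}+S)\cdot R_i\le0\qquad\text{for } i\ge k .
\end{equation}

\begin{proposition}\label{last}
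One of the following holds:
\begin{enumerate}
\item[(i)] $f$ is small, $\phi_s$ contracts $S$, and $W_s$ is the flip
of $f$;
\item[(ii)] $f$ is divisorial or $\dim Z=1$, and $\phi_s$ is a divisorial
contraction of the transform of $\Exc(f)$, respectively of $f^{-1}(o)$;
\item[(iii)] $\dim Z=\dim W_s=2$, and $\phi_s(S)$ is a curve.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\phi_s$ is birational and contracts $S$. Then $W_s$ is a small
modification of $X$ with $\rho(W_s/Z)=1$. The log discrepancy of $S$ on
$W_s$ exceeds $A$, so $W_s\ne X$. This gives (i).

If $\phi_s$ is birational and contracts another divisor, that divisor is
negative on a covering family of curves over $Z$. For birational $f$ it
must be $\Exc(f)$. For $f$ of fiber type every effective divisor on $X$
is nef, so it lies over $o$. This forces $\dim Z=1$, and we get (ii).

If $\phi_s$ is of fiber type, then $W_s\to Z$ is birational, because the
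generic fiber of $f$ has Picard number one. As $\rho(W_s/Z)=1$, we have
$\dim Z=2$, and $S$ is the preimage of the exceptional curve.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{lemma}\label{key}
In the notation of \ref{game}, let $\bar Y=Y_k$ and $i\ge k$. Assume that
$\phi_i$ is birational and does not contract $S$. Let $C$ be a forbidden
component of $\Delta=\Diff_S$ on $S\subset Y_i$. Then $\phi_i$ is an
isomorphism at the generic point of $C$ and at each point of
$\Sing C\setminus\Sing S$.
\end{lemma}

\subsection{}
We first deduce the theorem. Suppose that $\Diff_{\bar S}$ has a
forbidden component. If $S$ is a divisor on $X$, then $\bar Y=X$ and
$S=f^{-1}(o)_{\mathrm{red}}$; put $\phi=f$. Otherwise let $\phi$ be
$\phi_s$ in cases (i) and (iii) of Proposition~\ref{last}, and
$W_s\to Z$ in case (ii). By Lemma~\ref{key}, the different of $S$ on the
source of $\phi$ has a forbidden component.

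If $f$ is birational, the target of $\phi$ is $Z$ or the flip of $f$.
Every divisor over $o$ has strictly larger discrepancy there than on $X$,
hence positive discrepancy. If $\dim Z=1$, the general fiber is Du Val.
So Proposition~\ref{ends} applies in all cases and gives a contradiction.

Finally, if $\delta=1$, then $\bar S$ is smooth at the singular points of
$C$; see \cite[Sect.~4]{Pr}, \cite[Lemma~9.1.8]{Pl}. So $C$ is smooth and
rational. \qed

\begin{proof}[Proof of Lemma~\ref{key}]
Write $\phi=\phi_i$ and $K=K_{Y_i}$. By \eqref{neg},
$R^1\phi_*\OOO_S=0$. So the contracted curves on $S$ are smooth and
rational, and $C$ is not one of them. If the lemma fails, there is a
point $p\in C\cap\Exc(\phi)$, smooth on $S$, which is a general or a
singular point of $C$.

\emph{Step 1: no other component of $\Delta$, and no contracted curve
$\Gamma\subset S$, passes through $p$.} This is clear if $p$ is general.
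Let $p\in\Sing C$. Another component would give $\Delta$ multiplicity at
least $12/7+1/2>2$ at $p$, which is impossible for a klt pair. A
contracted $\Gamma\ni p$ is therefore not a component of $\Delta$. It has
$K_S\cdot\Gamma\ge-1$ and $\Delta\cdot\Gamma\ge12/7$, contrary to
\eqref{neg}.

If $\phi$ contracted a divisor to a point, that divisor would cut out
such a $\Gamma$. So the fibers of $\phi$ have dimension $\le1$, and there
is a contracted curve $\gamma\simeq\PP^1$ through $p$ with
$\gamma\not\subset S$. In particular $S$ is $\phi$-ample.

\emph{Step 2: the integer $n$ of \ref{local} satisfies $n\le A$.}
The blowup along $C$ with weights $\frac1m(1,m-n)$ has log discrepancy
$(A+m-n)/m$ with respect to $(Y_i,(1-A)S)$. By \eqref{can} this is at
least $1$.

\emph{Step 3: the divisor $D=K+(1-n)S$ is Cartier at $p$.}
By Step 1 and \ref{local}, it is Cartier at the nearby points of
$S\setminus\{p\}$. The sheaves $\OOO(D)$ and $\OOO(D-S)$ are
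Cohen--Macaulay \cite[5.25]{KM98}. So their quotient is reflexive of rank
one on $S$, and hence invertible at $p$. Lift a generator to a local
section of $\OOO(D)$. Its divisor is $\QQ$-Cartier and meets $S$ at most
in $p$. It is therefore empty near $p$.

\emph{Step 4.} The divisors $-S-K$ and $(K-nS)-(K+B)\equiv(A-n)S$ are
$\phi$-nef, by \eqref{neg}, \eqref{rel} and Step 2. Since $(Y_i,B)$ is
klt, vanishing gives
\begin{equation}\label{van}
R^1\phi_*\OOO(-S)=0,\qquad R^1\phi_*\OOO(D-S)=0 .
\end{equation}
As in \cite{Mo}, put $\gr(M)=(\OOO(M)\otimes\OOO_\gamma)/\text{torsion}$.
By \eqref{can}, $K$ is Cartier at the generic point of $\gamma$. So
$\gr(-S)$, $\gr(D)$ and $\gr(D-S)$ are invertible. By \eqref{van} the
first and the last have degree $\ge-1$.

The sheaf $\gr(-S)$ is the ideal of $S\cap\gamma$ in $\gamma$. Hence it
has degree $-1$ and $S\cap\gamma=\{p\}$. At each point of $\gamma$ one of
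$D$, $S$ is thus Cartier, so $\gr(D-S)=\gr(D)\otimes\gr(-S)$. But
\[
\deg\gr(D)\le D\cdot\gamma=(K+S)\cdot\gamma-nS\cdot\gamma<0 .
\]
So $\deg\gr(D-S)\le-2$, a contradiction.
\end{proof}

\section{Riemann--Roch and flips}

\subsection{}\label{q}
Let $V$ be a complete $\QQ$-factorial terminal threefold and $L=-K_V$.
For a Weil divisor $D$ write $\chi(D)=\chi(\OOO_V(D))$ and define the
even integer
\[
q_V(D)=2\bigl(\chi(D)-\chi(D-L)-2\chi(\OOO_V)\bigr).
\]
The same difference is used in \cite{JL} to bound Fano indices. Reid's
formula \cite[10.2]{YPG} gives
\begin{equation}\label{RR}
q_V(D)=L\cdot D^2-\sum_Q r_Q\,\beta\!\left(\frac{b_Qi_Q}{r_Q}\right),
\qquad \beta(x)=\{x\}(1-\{x\}).
\end{equation}
Here $Q$ runs over the basket, $Q$ has type $\frac1{r_Q}(1,-1,b_Q)$, and
$D\sim i_QK$ at $Q$. The function $\beta$ is even and subadditive. Hence
$q_V(-D)=q_V(D)$ and
\begin{equation}\label{sub}
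q_V(L)-q_V(L-D)\ge q_V(D)+2L^2\cdot D-2L\cdot D^2 .
\end{equation}
Put $\chi_D(j)=\chi(jL)-\chi(jL-D)$; compare \cite{Ka}. By definition,
\begin{equation}\label{chi}
\begin{split}
q_V(L)-q_V(L-D)&=2\bigl(\chi_D(1)-\chi_D(0)\bigr),\\
q_V(D)&=2\bigl(\chi_D(-1)-\chi_D(0)\bigr).
\end{split}
\end{equation}

We apply this to threefolds projective over $Z$ which agree outside the
central fiber. We complete them in the same way over a completion of $Z$.
Only differences that do not depend on this choice are used. Note that if
$L$ is semiample over $Z$ and $D$ lies in the central fiber, then
\begin{equation}\label{hodge}
L\cdot D^2\le0 .
\end{equation}
To see this, restrict $D$ to a general member of $|eL|$.

\begin{lemma}\label{mono}
If $V\dashrightarrow V^+$ is a flip or a flop of terminal threefolds,
then $q_{V^+}(D)\le q_V(D)$ for every Weil divisor $D$.
\end{lemma}

\begin{proof}
The difference can be computed analytically locally over the base $W$ of
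the flip or flop.

\emph{Flops.} We prove equality. The number $L\cdot D^2$ is unchanged, so
we must compare the sums in \eqref{RR}. These sums are invariant under
$\QQ$-Gorenstein deformations. It is therefore enough to deform the
flopping curves away from the non-Gorenstein points.

Let $W$ be a terminal germ of index $r>1$. Let $\tilde V\to V$ be the
$\mu_r$-cover induced by the index-one cover of $W$. A Du Val member of
$|-K_W|$ \cite[6.4]{YPG} pulls back to a surface
$\Sigma=\{z=0\}\subset\tilde V$, where $z$ has a faithful character. So
$\Sigma$ contains all points with nontrivial stabilizer. It is a crepant
partial resolution of a Du Val singularity and has an invariant nowhere
vanishing $2$-form. The family $z\colon\tilde V\to\CC$ is induced by an
equivariant map $\alpha\colon(\CC,0)\to\Def(\Sigma)$.

The space $\Def(\Sigma)$ is smooth. The locally trivial deformations form
a submanifold, which the period map identifies with a neighborhood of $0$
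in $H^2(\Sigma,\CC)$; see \cite{Pi}, \cite{KaM}. Let $\xi(t)$ be the
$\mu_r$-fixed arc in this submanifold with period $t\eta$, where $\eta$
is an invariant ample class. For $t\ne0$ the surface $\Sigma_{\xi(t)}$
contains no compact curve, since such a curve has period zero and
positive $\eta$-degree.

In coordinates linearizing the action, $\alpha+\xi(t)$ defines an
equivariant deformation $\tilde V_t$. The equivariant line bundle given
by $D$ extends to it, and so does the flop \cite[11.10]{KM92}. The
function $z$ is constant on compact curves. So for $t\ne0$ no flopping
curve meets $\{z=0\}$, as required.

\emph{Flips.} By \cite[Theorem~1.1]{CH}, a flip is a composition over $W$
of flops, of $K$-negative divisorial contractions, and of extremal
extractions of discrepancy $1/r$ over points of index $r>1$. Go through
this chain backwards. It suffices to show that at each step the divisor
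has a transform for which $q$ is not smaller.

Let $g\colon V_1\to V_2$ be a $K$-negative divisorial contraction, let
$D_2$ be given, and put $D_1=\lfloor g^*D_2\rfloor$. Then $D_1$ is
$g$-nef. By vanishing, $Rg_*\OOO(D_1)=\OOO(D_2)$ and
$Rg_*\OOO(D_1+K_{V_1})=\OOO(D_2+K_{V_2})$. So
$q_{V_1}(D_1)=q_{V_2}(D_2)$.

Now let $g\colon V_1\to V_2$ be an extraction of discrepancy $1/r$, let
$D_1$ be given, and put $D_2=g_*D_1$. Take a local Du Val member
$F_2\in|-K_{V_2}|$. The pair $(V_2,F_2)$ is canonical, so $F_2$ has
multiplicity exactly $1/r$ along the exceptional divisor. Its proper
transform $F_1$ is therefore anticanonical. The sheaves
$\GGG_j=\OOO(D_j)/\OOO(D_j-F_j)$ are Cohen--Macaulay on $F_j$. Hence
$g_*\GGG_1$ embeds in $\GGG_2$ with finite colength. Also
$R^2g_*\GGG_1=0$. Thus
\[
\tfrac12\bigl(q_{V_2}(D_2)-q_{V_1}(D_1)\bigr)=
\operatorname{length}(\GGG_2/g_*\GGG_1)
+\operatorname{length}R^1g_*\GGG_1\ge0 .\qedhere
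\]
\end{proof}

In the next two lemmas $h\colon V\to Z$ is a projective contraction, $V$
is $\QQ$-factorial and terminal, and $L=-K_V$ is nef and big over $Z$. We
assume that $\MMM=|L|$ is not empty.

\begin{lemma}\label{fixed}
Let $N\ne0$ be an effective divisor in the central fiber. Assume that $N$
is contained in the fixed part of $\MMM$ and that $L-N$ is movable. Then
$q_V(L-N)>q_V(L)$ and $R^2h_*\OOO_V(-N)=0$.
\end{lemma}

\begin{proof}
Run the MMP that keeps $L-tN$ nef as $t$ increases from $0$ to $1$. Each
contracted ray $R$ has $(L-N)\cdot R<0$ and $L\cdot R\ge0$. So every step
is a flip or a flop. Let $V'$ be a model where $2L-N$ is nef, and let
$V''$ be the last one.

On the new side of each step, $\OOO(-N)$ has no higher direct images over
the base of that step. So $\chi(-N)$ does not decrease, and
$R^2h_*\OOO(-N)$ on the old side is a quotient of the one on the new
side. On $V''$ the higher direct images of $\OOO(-N)$ over $Z$ vanish,
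and its direct image is a proper ideal of $\OOO_Z$. This proves the
second assertion and gives
\[
\chi(V',-N)\le\chi(V'',-N)<\chi(\OOO_V).
\]
The sheaves $\OOO_{V'}(L-N)$ and $\OOO_V(L)$ have the same sections and
no higher direct images over $Z$. So $\chi(V',L-N)=\chi(V,L)$. Hence
$q_{V'}(L-N)>q_V(L)$, and Lemma~\ref{mono} finishes the proof.
\end{proof}

The idea of extracting the noncanonical divisors of $(V,\MMM)$, used in
the next proof, goes back to Alexeev \cite{Al}.

\begin{lemma}\label{mobile}
If $\MMM$ has no fixed component and $(V,\MMM)$ is canonical outside the
central fiber, then $(V,\MMM)$ is canonical.
\end{lemma}

\begin{proof}
Suppose that the canonical threshold $c$ is less than $1$. Let
$\mathcal E$ be the finite nonempty set of exceptional divisors of
discrepancy $0$ for $(V,c\MMM)$. They lie over $o$. Put
$\Theta=c\MMM+\frac{1-c}e|eL|$, where $|eL|$ is free.

The extraction of $E\in\mathcal E$ is of Fano type over $Z$. Its
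anticanonical class is that of the transform of $\Theta$, so it is
movable. Hence it has a small $\QQ$-factorial modification $V_E$ with
$-K_{V_E}$ nef and big. Let $R_E$ be the anticanonical algebra of $V_E$.
It is a proper subalgebra of that of $V$. So $E$ is a divisor on
$\Proj R_E$; otherwise all pluri-anticanonical sections of $V$ would
belong to $R_E$.

Choose $E$ with $R_E$ maximal under inclusion. We claim that $V_E$ is
terminal. Let $E'$ be exceptional over $V_E$ with discrepancy $\le0$.
Since $K+\Theta\sim_\QQ0$ on all these models, this discrepancy is $0$
and $E'\in\mathcal E$. Then $R_E\subset R_{E'}$, so the algebras are
equal. Thus $E'$ is a divisor on $\Proj R_E$, which is impossible because
$V_E$ maps onto $\Proj R_E$.

From now on $L=-K_{V_E}$ and $q=q_{V_E}$. We have $L^2\cdot E>0$. Since
$c<1$, the fixed part of $|L|$ is $bE$ with $b\ge1$. So $L-E$ is movable,
and Lemma~\ref{fixed} gives $q(L)-q(L-E)\le-2$. By \eqref{sub} and
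\eqref{hodge}, $q(E)<-2$.

Now run the MMP that keeps $L+tE$ nef as $t$ increases from $0$. Since
$E$ is not movable, after some flips and flops we reach a contraction
$\psi\colon V_1\to V_2$ of $E$. It is $K$-negative, since otherwise all
steps would be $L$-trivial and $L^2\cdot E$ would vanish. The sheaves
$\OOO$, $\OOO(-E)$, $\OOO(K)$, $\OOO(K-E)$ on $V_1$ have no higher direct
images under $\psi$. So on $V_1$ we have
$\chi_E(0)=\chi(\OOO_{\psi(E)})\le1$. Moreover $\psi_*\OOO(K-E)$ has
finite colength in $\omega_{V_2}$, so $\chi_E(-1)\ge0$. By \eqref{chi}
and Lemma~\ref{mono}, $q(E)\ge q_{V_1}(E)\ge-2$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{class}}

Let $X$ satisfy the hypotheses and let $f$ be exceptional. The converse
implication is proved in \ref{ico2}. Let $\pi\colon V\to X$ be a crepant
$\QQ$-factorial terminal model. We write $L$ for both anticanonical
divisors. For a surface or curve $\Lambda\subset f^{-1}(o)$, irreducible
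and reduced, put
\[
\OOO_\Lambda[j]=(\OOO_X(jL)\otimes\OOO_\Lambda)/\text{torsion}.
\]

\begin{lemma}\label{ineq}
If $\Lambda$ is a surface, or a curve in $\Sing X$, then
$\chi(\OOO_\Lambda[1])>\chi(\OOO_\Lambda[-1])$.
\end{lemma}

\begin{proof}
Choose a prime divisor on $V$ with image $\Lambda$. Let $D$ be the
greatest common divisor of all members of all $|jL|$, $j>0$, that contain
it. Then $\pi(D)=\Lambda$, and $-D$ is numerically movable over $X$.
Moreover $\OOO_X(jL)/\pi_*\OOO_V(jL-D)=\OOO_\Lambda[j]$ for $j\gg0$, and
hence for all $j$ by local periodicity. After flops over $X$, the divisor
$-D$ is $\pi$-nef. Then $\chi_D(j)=\chi(\OOO_\Lambda[j])$ by vanishing.

By \eqref{sub} and \eqref{chi}, the difference in question is at least
$L^2\cdot D-L\cdot D^2$. If $\Lambda$ is a surface, then $L^2\cdot D>0$
and we use \eqref{hodge}. If $\Lambda$ is a curve, then $L^2\cdot D=0$,
and $L\cdot D^2<0$ because $D$ cuts a nonzero $\pi$-exceptional cycle on
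a general member of $|eL|$.
\end{proof}

\subsection{The fixed part}\label{fixedpart}
We may assume that $X$ is Gorenstein outside $f^{-1}(o)$. If
$\dim Z\ge2$, the other fibers have dimension $\le1$, so $|L|$ is free on
them \cite{AW}. If $\dim Z=1$, they are Du Val del Pezzo surfaces, on
which $|L|$ has at most one base point, a simple one in the smooth locus.
So outside the central fiber, $\MMM=|-K_V|$ has no fixed component and
$(V,\MMM)$ is canonical.

A general $F\in|-K_X|$ has $v(F)\ge A$ by \eqref{vD}. By
Lemma~\ref{mobile}, the fixed part $N$ of $\MMM$ is therefore nonzero.

We claim that $N$ is $\pi$-exceptional. This is clear unless
$E=f^{-1}(o)_{\mathrm{red}}$ is a surface. In that case $E$ is
irreducible, $R^1f_*\omega_X=0$, and $-E$ is ample or $\QQ$-linearly
trivial. By Koll\'ar's theorem \cite[10.15]{Ko1}, $R^2f_*\omega_X(-E)$ is
torsion-free. Hence $H^1(\OOO_E[-1])=0$, and $\chi(\OOO_E[1])>0$ by
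Lemma~\ref{ineq}. The higher direct images of $\OOO_X(L)$ and
$\OOO_X(L-E)$ vanish. So $E$ is not a fixed component.

\begin{lemma}\label{curve}
There is a curve $C\simeq\PP^1$ in $f^{-1}(o)\cap\Sing X$ with
$\deg\OOO_C[1]\le-1$ and $\deg\OOO_C[-1]\le-2$. It contains at least
three non-Gorenstein points of $X$.
\end{lemma}

\begin{proof}
After flops we may assume that $-N$ is $\pi$-nef. Put
$\QQQ_j=\OOO_X(jL)/\pi_*\OOO_V(jL-N)$. By Lemma~\ref{fixed} and
\eqref{chi},
\begin{equation}\label{Q}
\chi(\QQQ_1)<\chi(\QQQ_0),\qquad H^1(\QQQ_0)=0 .
\end{equation}
Consider $\bigoplus_{j\in\ZZ}\QQQ_j$ as a graded module over
$\bigoplus_{j\in\ZZ}\OOO_X(jL)$. By (a), its zero-dimensional part is
supported at Gorenstein points, so it has the same length in all degrees.
The quotient by this part is pure of dimension one. Repeatedly take the
submodule annihilated by the graded ideal of a curve in the support. This
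gives a finite filtration whose factors $\GGG$ are torsion-free graded
modules over algebras $\bigoplus\OOO_C[j]$, with $C\subset\pi(N)$.

A nonzero section of $\OOO_C[1]$ gives an injection $\GGG_0\to\GGG_1$
with finite cokernel, so that $\chi(\GGG_0)\le\chi(\GGG_1)$. By
\eqref{Q}, some curve $C\subset\pi(N)\subset\Sing X$ therefore has
$H^0(\OOO_C[1])=0$. As $\OOO_C$ is a quotient of $\QQQ_0$, we have
$C\simeq\PP^1$. The degree bounds now follow from Lemma~\ref{ineq}.

Let $P\in C$ have index $r>1$. By (b), the preimage $\tilde C$ of $C$ in
the index-one cover is smooth, and $\mu_r$ acts faithfully on it. Near
$P$, the sheaves $\OOO_C[\pm1]$ are eigensheaves of $\OOO_{\tilde C}$
with inverse faithful characters. So the image of
$\OOO_C[1]\otimes\OOO_C[-1]\to\OOO_C$ is the ideal of the reduced set of
non-Gorenstein points. Its degree is at most $-3$.
\end{proof}

\subsection{The central fiber is a curve}
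Suppose that it is a surface $E$. Assume first that $(X,E)$ is not lc at
the generic point of $C$. For a log resolution $\rho\colon X^*\to X$ and
small $\ep>0$ put
\[
\mathcal J=\rho_*\OOO\bigl(K_{X^*}-\lfloor(1-\ep)\rho^*E\rfloor\bigr)
\subset\omega_X .
\]
The quotient $\omega_X/\mathcal J$ has one-dimensional support and
surjects onto $\OOO_C[-1]$. As in \ref{fixedpart}, $R^2f_*\mathcal J$ is
torsion-free, so $H^1(\omega_X/\mathcal J)=0$. This contradicts
Lemma~\ref{curve}.

So $(X,E)$ is lc at the generic point of $C$. Let $\Theta$ be the
different on the normalization $E^\nu$. Let $C'\subset E^\nu$ be a curve
over $C$, with normalization $C^\nu$. Its coefficient in $\Theta$ lies in
$[1/2,1]$, and $C^\nu\to C$ has degree $1$ or $2$. A general
$F\in|-K_X|$ contains $C$ but not $E$, and it is Cartier at the generic
point of $C$. So for some $0\le\lambda\le1/2$,
\[
\Theta+\lambda F|_{E^\nu}=C'+\Xi,\qquad \Xi\ge0,\quad
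C'\not\subset\operatorname{Supp}\Xi .
\]
The divisor $-(K_{E^\nu}+C'+\Xi)$ is ample. Hence $C^\nu\simeq\PP^1$ and
$\deg\Diff_{C^\nu}(\Xi)<2$.

Let $P'\in C^\nu$ be an unramified point over a non-Gorenstein point. The
Weil divisor $L|_{E^\nu}$ has nonintegral local degree on $C^\nu$ at
$P'$. So $E^\nu$ is singular there, and $\Diff_{C^\nu}(\Xi)$ has
coefficient $\ge1/2$ at $P'$. If the degree is $1$, there are at least
three such points. If the degree is $2$, there are only two branch
points, so there is a conjugate pair of such points. In this case $E$ is
generically nodal along $C$ and $\lambda=0$, and the different is
invariant under the involution; see \cite[5.12]{Ko2}.

In both cases all coefficients of $\Diff_{C^\nu}(\Xi)$ are less than $1$.
By inversion of adjunction, $(E^\nu,C'+\Xi)$ is plt near $C'$. By the
connectedness theorem \cite[17.4]{Ut}, it is plt everywhere. So $(X,E)$
is lc \cite{Ka2}, and $S=E$ by \ref{dist}. Then $v(F)=0$, contrary to
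\eqref{vD}.

\subsection{The contraction is a quotient}
Now $H^1(\OOO_C[-1])\ne0$ implies $R^1f_*\omega_X\ne0$. So $\dim Z=2$.
The surface $Z$ is klt \cite{Fu}, and analytically $Z=\CC^2/G$, where
$G\subset\mathrm{GL}_2$ has no reflections. Let $X'$ be the normalization
of $X\times_Z\CC^2$. It is \'etale over $X$ in codimension one. So it is
klt with $-K_{X'}$ ample, and it is flat over $\CC^2$. Its central
scheme fiber $X'_o$ has $h^0(\OOO)=1$ and $h^1(\OOO)=0$.

We use a duality argument of \cite[Sect.~4]{MP1}. Let
$\Gamma\subset X'_o$ be the reduced preimage of $C$. The invariant part
of $\omega_{X'}\otimes\OOO_\Gamma$ surjects onto $\OOO_C[-1]$, so
$H^1(\omega_{X'}\otimes\OOO_\Gamma)\ne0$. By duality on $X'_o$, there is
a nonzero endomorphism of $\omega_{X'_o}$ annihilated by the ideal of
$\Gamma$. All endomorphisms are scalars, so $X'_o=\Gamma$.

Thus $X'_o$ is a tree of smooth rational curves, permuted transitively by
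$G$. If it is reducible, all components pass through one point and are
otherwise disjoint. Away from that point $X'$ is smooth along the fiber.
The stabilizer of a component acts on it through a cyclic group, which
acts freely outside at most two points. So $C$ has at most two
non-Gorenstein points, a contradiction.

Hence $X'\to\CC^2$ is a $\PP^1$-bundle. The equivariant submersion
$\operatorname{Isom}(X'_o\times\CC^2,X')\to\CC^2$ has a fixed point over
$0$, so it has an equivariant local section. Therefore
$X'=\PP^1\times\CC^2$, with a product action of $G$.

\subsection{The group}
Take a function on $Z$ whose pull-back to $\CC^2$ has an ordinary
$e$-fold point, $e\ge3$. Let $H$ be its divisor on $X$. Applying
\ref{dist} to $(X,\frac2eH)$, we see that $S$ comes from the blowup of
$X'_o$. The quotient of this blowup is the good model, and
$(\bar S,\Diff_{\bar S})$ is the quotient of $\PP^1\times\PP^1$. All its
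complements are klt. So there is no invariant curve of bidegree $(a,b)$
with $a,b\le2$.

In particular $G$ acts on each factor through $\mathfrak A_4$,
$\mathfrak S_4$ or $\mathfrak A_5$. These groups have trivial center, so
the scalar subgroup $G_0\subset G$ fixes $X'_o$ pointwise. As $X$ is
canonical, $G_0\subset\{\pm1\}$. None of the three groups is a proper
quotient of another. Hence $G/G_0$ acts faithfully on both factors. The
two actions are not conjugate, since there is no invariant
$(1,1)$-curve. The groups $\mathfrak A_4$ and $\mathfrak S_4$ have only
one faithful action on $\PP^1$ up to conjugacy, and $\mathfrak A_5$ has
two. So $G/G_0=\mathfrak A_5$. The commutator subgroup of $G$ is then
binary icosahedral, and it equals $G$ because $|G|\le120$. This is
Example~\ref{ico}. \qed

\section{Examples}

\begin{lemma}\label{crit}
Let $f$ be as in \ref{setup}. Let $S$ be a divisor over $o$, on $Y=X$ or
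on its extraction $Y\to X$, and let $-(K_Y+S)$ be ample over $Z$. Assume
that $S$ is normal and $(S,\Diff_S+\Phi)$ is klt for every effective
$\Phi\sim_\QQ-(K_S+\Diff_S)$. Then $f$ is exceptional, with good model
$(Y,S)$.
\end{lemma}

\begin{proof}
Take any complement. Add a multiple of the pull-back of a Cartier divisor
through $o$, so that the crepant pull-back becomes $K_Y+S+B\equiv0$, with
$S\not\subset\operatorname{Supp}B$. This pair is plt near $S$. The
connectedness theorem, applied to $S+(1-\ep)B$, shows that it is lc. An
lc pair that is numerically trivial over $Z$ and plt near a vertical
component of its reduced part is plt near the fiber \cite[Sect.~2]{P}. So
$S$ is the only possible lc place of the complement.
\end{proof}

\subsection{The icosahedral conic bundle}\label{ico2}
Here $X$ has transversal type $A_1$ along the central fiber, except at
three points of type $\frac1{2r}(1,-1,2b)$ with $r=2,3,5$ and
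$\gcd(b,r)=1$. These points are canonical and satisfy (a). Their
index-one covers are $A_1\times\CC$, so they satisfy (b).

By Lemma~\ref{crit} it suffices to show that every invariant effective
$\QQ$-divisor $\Phi$ of bidegree $(2,2)$ on $\PP(U')\times\PP(U)$ is klt.
For $a,b\le2$, not both zero, $\operatorname{Sym}^aU'$ and
$\operatorname{Sym}^bU$ are irreducible and nonisomorphic. So there is no
invariant curve of bidegree $(a,b)$, and the non-klt locus is finite. By
Nadel vanishing it has at most $h^0(\OOO(1,1))=4$ points. Every orbit has
at least $12$ points, so the locus is empty.

\subsection{Proof of Theorem~\ref{sharp}(i)}\label{dp}
In $\PP(1,1,2,3)_{z,w,t,x}\times\mathbb A^1_y$ define $X$ by
\[
x^2+tw^4+yz^6+y^8t^3+y^e\psi=0,\qquad e\gg0 .
\]
Choose the sextic $\psi$ over $\CC[y]$ so that the equation becomes
$x^2+t^3+z^5w+(y-1)w^6$ modulo $(y-1)^2$. Then $X$ is smooth along the
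fiber $y=1$. That fiber is a del Pezzo surface with an $E_8$ point, of
Picard number one. So the generic fiber has Picard number one. The fiber
$y=0$ is irreducible. Hence over a neighborhood of $y=0$ the threefold
$X$ is $\QQ$-factorial of relative Picard number one, with
$-K_X=\OOO(1)$. Its only singular point is the $t$-vertex. By finite
determinacy this point is analytically $U/\mu_2$, where
\[
U=\{\varphi=0\}\subset\CC^4_{x,w,y,z},\qquad
\varphi=x^2+w^4+y^8+yz^6,
\]
and $\mu_2$ acts with weights $(1,1,0,1)$.

\emph{The point is canonical.} The polynomial $\varphi$ is Newton
nondegenerate. So it suffices to check that $\sum\alpha_i-d\ge1$, where
$d=\alpha(\varphi)\in\ZZ$, for all nonzero nonnegative weights
$\alpha\in\ZZ^4+\ZZ\cdot\frac12(1,1,0,1)$; see \cite[Sect.~4]{YPG}. Write
\[
\textstyle\sum\alpha_i-d=(\alpha_x-\frac d2)+(\alpha_w-\frac d4)
+(\alpha_y+\alpha_z-\frac d4).
\]
The first two terms are nonnegative. The third is at least $d/48$,
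because $8\alpha_y\ge d$ and $\alpha_y+6\alpha_z\ge d$. So the sum is
positive, and we need only exclude the value $1/2$ for nonintegral
$\alpha$. That value forces $d\equiv1\pmod4$ and makes the third term
$1/4$, so $d\in\{1,5,9\}$. For $d=1$ there is no solution. For $d=5$ and
$d=9$ we get $(\alpha_y,\alpha_z)=(1,\frac12)$ and $(2,\frac12)$. Both
violate $\alpha_y+6\alpha_z\ge d$.

\emph{The different.} The polynomial $\varphi$ has degree $48$ for the
weights $(24,12,6,7)$. Let $Y\to X$ be this weighted blowup and $S$ its
exceptional divisor; then $A=1$. Along $z=0$ the stabilizer of the
$\CC^*$-action on $U$ has order $6$. The corresponding curve is
\[
\{x^2+w^4+\eta^4=0\}\subset\PP(2,1,1),\qquad \eta=y^2,
\]
and $\mu_2$ acts freely on it. So $\Diff_S$ contains a smooth elliptic
curve with coefficient $5/6$.

\emph{Exceptionality.} Let $L$ be the pull-back of $-K_X$. The sections
$z,w,x$ have degrees $1,1,3$ and vanish along $S$ to orders $7,12,24$.
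Monomials in $x,y,z,w,t$ therefore generate a multiple of $L-7S$. So
$-(K_Y+S)=L-S$ is ample.

A divisor $\Phi$ as in Lemma~\ref{crit} gives a homogeneous
$\QQ$-divisor of weight $1$ on $U$. Its push-forward under the double
cover $U\to\CC^3_{w,y,z}$ has weight $2$, hence multiplicity at most
$2/6$ everywhere. So the divisor on $U$ has multiplicity at most $1/3$ at
all points of the smooth variety $U\setminus\{0\}$. It is klt there, and
Lemma~\ref{crit} applies. \qed

\subsection{Proof of Theorem~\ref{sharp}(ii)}
The singularity $Z=\{x^2+y^3+z^7+w^{12}=0\}$ is among those studied in
\cite{IP}. It is factorial, since $7$ is prime to the other exponents.
Let $X\to Z$ be the blowup with weights $(42,28,12,7)$. It has
discrepancy $4$, so it is an extremal contraction. The exceptional
divisor is $S=\PP(1,2,3)$, with different
$\frac67\{z=0\}+\frac12\{w=0\}$, and $\{z=0\}$ is a smooth elliptic
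curve.

A divisor $\Phi$ as in Lemma~\ref{crit} gives a homogeneous divisor
$b\{w=0\}+D$ of weight $5$ on $Z$, where $D$ does not contain $\{w=0\}$.
Push $D$ forward to $\CC^3_{y,z,w}$ and restrict it to the planes
$w=\mathrm{const}$. This bounds its multiplicity by $2(5-7b)/12$. So the
total multiplicity on $Z\setminus\{0\}$ is at most $5/6$, and
Lemma~\ref{crit} applies. \qed

\subsubsection*{Concluding remark}
Two questions are left open. When $\delta=2$, Theorem~\ref{main} does not
exclude a rational component that is singular at a singular point of
$\bar S$. We have also not classified the exceptional canonical
contractions that violate (a), such as the one in \ref{dp}, and we do not
know whether (b) is needed in Theorem~\ref{class}.

\begin{thebibliography}{BCHM}

\bibitem[Al]{Al} V.~Alexeev, \emph{General elephants of $\QQ$-Fano
3-folds}, Compositio Math. \textbf{91} (1994), 91--116.

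\bibitem[AW]{AW} M.~Andreatta, J.~Wi\'sniewski, \emph{A note on
nonvanishing and applications}, Duke Math. J. \textbf{72} (1993),
739--755.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CH]{CH} J.~A.~Chen, C.~Hacon, \emph{Factoring 3-fold flips and
divisorial contractions to curves}, J. Reine Angew. Math. \textbf{657}
(2011), 173--197.

\bibitem[Fu]{Fu} O.~Fujino, \emph{Applications of Kawamata's positivity
theorem}, Proc. Japan Acad. Ser. A \textbf{75} (1999), 75--79.

\bibitem[IP]{IP} S.~Ishii, Yu.~Prokhorov, \emph{Hypersurface exceptional
singularities}, Internat. J. Math. \textbf{12} (2001), 661--687.

\bibitem[JL]{JL} C.~Jiang, H.~Liu, \emph{An effective upper bound for
Fano indices of canonical Fano threefolds, I}, arXiv:2505.19541.

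\bibitem[Ka1]{Ka} M.~Kawakita, \emph{General elephants of three-fold
divisorial contractions}, J. Amer. Math. Soc. \textbf{16} (2003),
331--362; \emph{Three-fold divisorial contractions to singularities of
higher indices}, Duke Math. J. \textbf{130} (2005), 57--126.

\bibitem[Ka2]{Ka2} M.~Kawakita, \emph{Inversion of adjunction on log
canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[KaM]{KaM} S.~Katz, D.~Morrison, \emph{Gorenstein threefold
singularities with small resolutions via invariant theory for Weyl
groups}, J. Algebraic Geom. \textbf{1} (1992), 449--530.

\bibitem[Ko1]{Ko1} J.~Koll\'ar, \emph{Shafarevich maps and automorphic
forms}, Princeton Univ. Press, 1995.

\bibitem[Ko2]{Ko2} J.~Koll\'ar, \emph{Singularities of the minimal model
program}, Cambridge Univ. Press, 2013.

\bibitem[KM1]{KM92} J.~Koll\'ar, S.~Mori, \emph{Classification of
three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992),
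533--703.

\bibitem[KM2]{KM98} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Mo]{Mo} S.~Mori, \emph{Flip theorem and the existence of minimal
models for 3-folds}, J. Amer. Math. Soc. \textbf{1} (1988), 117--253.

\bibitem[MP1]{MP1} S.~Mori, Yu.~Prokhorov, \emph{On $\QQ$-conic bundles},
Publ. RIMS \textbf{44} (2008), 315--369; part III, ibid. \textbf{45}
(2009), 787--810.

\bibitem[MP2]{MP2} S.~Mori, Yu.~Prokhorov, \emph{General elephants for
threefold extremal contractions with one-dimensional fibers: exceptional
case}, arXiv:2002.10693.

\bibitem[MP3]{MP3} S.~Mori, Yu.~Prokhorov, \emph{Toward the
classification of threefold extremal contractions with one-dimensional
fibers}, arXiv:2410.03165.

\bibitem[Pi]{Pi} H.~Pinkham, \emph{Factorization of birational maps in
dimension 3}, Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983),
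343--371.

\bibitem[P1]{P} Yu.~Prokhorov, \emph{Boundedness of nonbirational
extremal contractions}, Internat. J. Math. \textbf{11} (2000), 393--411;
arXiv:math/9901004.

\bibitem[P2]{Pr} Yu.~Prokhorov, \emph{On classification of Mori
contractions: Elliptic curve case}, arXiv:math/0006215.

\bibitem[P3]{Pl} Yu.~Prokhorov, \emph{Lectures on complements on log
surfaces}, MSJ Memoirs \textbf{10}, 2001.

\bibitem[Re]{YPG} M.~Reid, \emph{Young person's guide to canonical
singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987),
345--414.

\bibitem[Sh]{Sh} V.~V.~Shokurov, \emph{Complements on surfaces}, J. Math.
Sci. \textbf{102} (2000), 3876--3932.

\bibitem[Ut]{Ut} J.~Koll\'ar et al., \emph{Flips and abundance for
algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\end{thebibliography}
\end{document}
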